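\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[letterpaper,textwidth=6.15in,textheight=8.6in,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[A radial criterion for Liouville rigidity]
{A Radial Criterion for Liouville Rigidity of Isotropic
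Quasilinear and Lorentzian Curvature Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B53, 35J62, 35J60, 53C50}
\keywords{Liouville theorem, radial solution, gradient estimate,
Pohozaev condition, Lorentz--Minkowski space, prescribed curvature}

\begin{document}
\begin{abstract}
We show that the Liouville property of the equation
$-\Div(\phi(|Du|)Du/|Du|)=f(u,|Du|)$ is decided by an ordinary
differential equation. Suppose that $f(t,0)>0$ for $t>0$ and that radial
solutions of large height are steep. Then a nonzero bounded nonnegative
entire solution exists exactly when a radial one exists, and the highest
radial solution bounds the height and the gradient of every other
solution. No variational structure, scale invariance, or monotonicity of
$f$ is required. The same comparison gives a Liouville theorem for bounded
solutions under Pohozaev's condition, and it reduces the existence of
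positive entire solutions of the scale-invariant Chipot--Weissler equation
to the radial case. For entire spacelike graphs in Lorentz--Minkowski
space, the criterion holds without any bound on the solution. It covers the
mean curvature equation with a general positive nonlinearity and, for
$n\ge5$, the scalar curvature equation with a general nondecreasing one.
The proof is a continuity argument along a family of radial solutions in a
slightly larger dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Fix an integer $n\ge2$ and a number $s_\infty\in(0,\infty]$. We consider
the isotropic equation
\begin{equation}\label{eq:main}
 -\Div\ba(Du)=f(u,|Du|)\quad\text{in }\R^n,\qquad
 u\ge0,\quad |Du|<s_\infty,
\end{equation}
where $\ba(\xi)=\phi(|\xi|)\xi/|\xi|$ and $\ba(0)=0$. Put
$K(s)=\int_0^s\sigma\phi'(\sigma)\dd\sigma$. The standing assumptions are
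as follows.
\begin{itemize}
\item[(A1)] $\phi\in C([0,s_\infty))\cap C^2((0,s_\infty))$, $\phi(0)=0$,
$\phi'>0$, $\phi(s)\to\infty$ as $s\to s_\infty$, and
$\liminf_{s\to0}s\phi'(s)/\phi(s)>0$.
\item[(A2)] $f\in C^1([0,\infty)\times[0,s_\infty))$, and for each $M$
there is $C_M>0$ such that $|f(t,s)|\le C_M(1+K(s))$ for $0\le t\le M$.
\end{itemize}
The choice $\phi(s)=s^{m-1}$, $m>1$, gives the $m$-Laplacian $\Delta_m$.
The choice $\phi(s)=s/\sqrt{1-s^2}$, $s_\infty=1$, gives the mean
curvature operator of Lorentz--Minkowski space.

An \emph{entire solution} is a distributional solution $u\in C^1(\R^n)$
that is of class $C^2$ on $\{Du\ne0\}$. We call it \emph{bounded} if it is
bounded and uniformly continuous. Uniform continuity is automatic when
$s_\infty<\infty$. For the $m$-Laplacian it follows from boundedness by
the interior H\"older estimate.

We also treat a fully nonlinear Lorentzian problem, with the sign
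convention of \cite{SZ}. For a spacelike graph, write
\[
 W=(1-|Du|^2)^{-1/2},\qquad g_{ij}=\delta_{ij}-u_iu_j,\qquad
 h_{ij}=-Wu_{ij},\qquad A[u]=g^{-1}h .
\]
Let $\sigma_k$ be the $k$th elementary symmetric function of the
eigenvalues and let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. The
equation is
\begin{equation}\label{eq:lorentz}
 \sigma_k(A[u])=f(u)\quad\text{in }\R^n,\qquad
 u>0,\quad|Du|<1,\quad A[u]\in\Gamma_k .
\end{equation}
Since $H:=\sigma_1(A[u])=-\Div(WDu)$, the case $k=1$ is an instance of
\eqref{eq:main}.

The model Liouville theorem is that of Gidas and Spruck \cite{GS} for
$-\Delta u=u^p$, completed at the critical exponent by Caffarelli, Gidas,
and Spruck \cite{CGS}. The corresponding results for the $m$-Laplacian are
due to Serrin and Zou \cite{SerrinZou} and Zhang \cite{Zhang}. Dai, Fu,
Gui, and Qin \cite{DFGQ} treated the $k$-Hessian equation. For
\eqref{eq:lorentz} with $f(u)=u^p$, nonexistence up to and including the
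critical exponent was proved by Ma, Wu, Wu, and Yu \cite{MWWY} when $k=1$
and by Shi and Zhang \cite{SZ} when $k\ge2$.

In each of these results, the critical exponent is the one predicted by
radial solutions. The proofs do not explain this agreement, because they
rest on conformal invariance or on an integral identity adapted to the
particular equation. For other nonlinearities, the standard hypothesis is
a pointwise monotonicity condition, such as that $f(t)t^{-(n+2)/(n-2)}$ be
nonincreasing; see \cite{Bianchi,LZ,SerrinZou,Zhang}, and \cite{QS} for
further classes. A typical problem outside this framework is the equation
of Chipot and Weissler \cite{CW},
\begin{equation}\label{eq:CW}
 \Delta u+u^p+\mu|Du|^{2p/(p+1)}=0,\qquad p>1,\quad\mu\in\R .
\end{equation}
Its radial solutions are studied in \cite{CW,SerrinZou92,BGVradial}.
Without symmetry, nonexistence theorems are available for subcritical $p$
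when $|\mu|$ is small \cite{BGV} or $\mu$ is positive \cite{MWZ}. We know
of no result identifying the range of nonexistence for $\mu<0$.

Our purpose is to prove that the radial prediction is correct in general.
For $a>0$ with $f(a,0)>0$, let $U_a(|x|)$ be the radial solution with
$U_a(0)=a$, continued as long as $U_a>0$ and $U_a'<0$. Its slope at height
$t$ is
\[
 \psi_a(t)=\bigl|U_a'\bigl(U_a^{-1}(t)\bigr)\bigr| .
\]
We call $a$ \emph{crossing} if $U_a$ reaches zero at a finite radius with
nonzero slope. We call $U_a$ a \emph{ground state} if it decreases to zero
and defines an entire solution, after extension by zero if necessary. In
that case we set $\psi_a(0)=0$. The condition at infinity is
\begin{itemize}
\item[(S)] every large $a$ is crossing, and
$\min_{[0,M]}\psi_a\to s_\infty$ as $a\to\infty$ for each $M$.
\end{itemize}
Under (S), define
\[
 a_*=\inf\{a>0:\text{ every }a'>a\text{ is crossing}\}\in[0,\infty).
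\]

\begin{theorem}[Radial criterion and sharp bounds]\label{thm:criterion}
Assume \textup{(A1)}, \textup{(A2)}, and \textup{(S)}.
\begin{itemize}
\item[(i)] Every bounded entire solution of \eqref{eq:main} satisfies
$u\le a_*$.
\item[(ii)] Let $f(t,0)>0$ for all $t>0$. Then \eqref{eq:main} has a
nonzero bounded entire solution if and only if it has a ground state. This
happens exactly when $a_*>0$, and then $U_{a_*}$ is a ground state.
\item[(iii)] If $U_{a_*}$ is a ground state, then every bounded entire
solution satisfies $|Du|\le\psi_{a_*}(u)$. If in addition $\phi'$ has a
finite positive limit at $0$ and $u(x_0)=a_*$ for some $x_0$, then
$u(x)=U_{a_*}(|x-x_0|)$.
\end{itemize}
\end{theorem}

A variant that does not require (S) is given in
Proposition~\ref{prop:exterior}. It leads to the following explicit
statement, in which $F(t)=\int_0^tf$ and $m^*=nm/(n-m)$.

\begin{theorem}[Liouville theorem under Pohozaev's condition]
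\label{thm:pohozaev}
Assume \textup{(A1)}, let $1<m<n$, and suppose that $\phi(s)/s^{m-1}$ is
nondecreasing. Let $f\in C^1([0,\infty))$ depend only on $u$ and satisfy
\begin{equation}\label{eq:poh}
 0<tf(t)\le m^*F(t)\qquad(t>0).
\end{equation}
If \eqref{eq:main} has a nonzero bounded entire solution $u$, then $f(t)$
is a multiple of $t^{m^*-1}$ on $[0,\sup u]$, and $\phi(s)$ is a multiple
of $s^{m-1}$ on $[0,\sup|Du|]$.
\end{theorem}

In the exceptional case, $u$ solves the critical $m$-Laplace equation and
is therefore an Aubin--Talenti function by \cite{Zhang}. Condition
\eqref{eq:poh} asks that $F(t)/t^{m^*}$ be nonincreasing, which is weaker
than the same requirement on $f(t)/t^{m^*-1}$.

In the next two theorems no bound is imposed on the solution.

\begin{theorem}[Lorentzian curvature equations]\label{thm:lorentz}
Let $f>0$ on $(0,\infty)$, and assume one of the following:
\begin{itemize}
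\item[(a)] $k=1$, $n\ge2$, $f\in C^1([0,\infty))$, and
$\liminf_{t\to\infty}f(t)>0$;
\item[(b)] $k=2$, $n\ge5$, $f\in C^2([0,\infty))$, and $f'\ge0$.
\end{itemize}
If \eqref{eq:lorentz} has an entire $C^2$ solution, then it has a radial
one. More precisely, there is then a radial solution $U_*(|x|)$,
decreasing to zero, such that every entire $C^2$ solution satisfies
\begin{equation}\label{eq:lorentz-bounds}
 u\le U_*(0),\qquad |Du|\le\bigl|U_*'\bigl(U_*^{-1}(u)\bigr)\bigr| .
\end{equation}
If $u(x_0)=U_*(0)$ at some point, then $u(x)=U_*(|x-x_0|)$.
\end{theorem}

\begin{theorem}[Asymptotically homogeneous equations]\label{thm:power}
Let $\phi(s)=s^{m-1}$ and $p>m-1>0$. Let
$f,f_\infty\in C^1([0,\infty)^2)$ satisfy $f_\infty(1,0)>0$ and
\[
 f_\lambda(t,s):=\lambda^{-p}f\bigl(\lambda t,\lambda^{(p+1)/m}s\bigr)
 \longrightarrow f_\infty(t,s)
 \quad\text{locally uniformly as }\lambda\to\infty .
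\]
Suppose that $-\Delta_mu=f_\infty(u,|Du|)$ has no ground state. Then this
equation has no nonzero nonnegative entire solution. Moreover, $f$
satisfies \textup{(A2)} and \textup{(S)}, and every entire solution of
\eqref{eq:main} is bounded.
\end{theorem}

\begin{corollary}\label{cor:examples}
\textup{(i)} For all $n\ge2$, $p>1$, and $\mu\in\R$, equation
\eqref{eq:CW} has a positive entire solution if and only if it has a
positive radial one.

\textup{(ii)} Let $n\ge3$ and $1<p<(n+2)/(n-2)$, and let $Q(|x|)$ be the
ground state of $\Delta u-u+u^p=0$. Every nonnegative entire solution of
this equation satisfies $u\le Q(0)$ and $|Du|\le|Q'(Q^{-1}(u))|$. Only the
translates of $Q$ attain the value $Q(0)$.
\end{corollary}

Theorems~\ref{thm:pohozaev} and~\ref{thm:power} together reprove the
subcritical theorems of \cite{GS,SerrinZou} for powers $p\ge1$ with $p>m-1$.
Theorem~\ref{thm:pohozaev} with $m=2$, together with
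Theorem~\ref{thm:lorentz}, extends the nonexistence theorem of \cite{MWWY}
to all $f$ in case (a) that satisfy \eqref{eq:poh}. We do not classify the
solutions whose height is below $a_*$, and we do not treat
\eqref{eq:lorentz} for $k\ge3$; see Remark~\ref{rem:k3}.

The proof compares $|Du|$ with the slope $\psi(u)$ of a radial solution at
the same height. If the radial solution is taken in a real dimension
$N>n$, then $\sup|Du|/\psi(u)$ cannot equal $1$. Along a continuous family
of crossing solutions that starts with a steep one, this supremum
therefore stays below $1$. If the family could be lowered to the height
$\sup u$, then $u$ would be too flat near its top to solve the equation.

Gradient comparison with one-dimensional solutions goes back to Modica
\cite{Modica}. The use of radial models and of a slightly larger dimension
comes from the eigenvalue estimates of Kr\"oger \cite{Kroger} and Bakry
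and Qian \cite{BQ}. Radial models have been applied to overdetermined
problems in \cite{ABM,EM}. Our two-point argument is of the type used in
\cite{IL,AC,AX}, and a Bernstein-type approach to the theorem of Gidas and
Spruck appears in \cite{Lu}. The new step is the continuation through
families of crossing solutions, which turns such a comparison into an
exact Liouville criterion for a general nonlinearity.

Section~\ref{sec:prelim} collects the facts about radial solutions.
Sections~\ref{sec:twopoint} and~\ref{sec:comparison} prove the comparison
theorem and Theorem~\ref{thm:criterion}. Sections~\ref{sec:pohozaev},
\ref{sec:power}, and~\ref{sec:lorentz} contain the proofs of
Theorems~\ref{thm:pohozaev}, \ref{thm:power}, and~\ref{thm:lorentz},
respectively.

\section{Analytic and radial preliminaries}\label{sec:prelim}

\subsection{Adapted frames and weak comparison}
At a point where $Dv\ne0$, an \emph{adapted frame} is an orthonormal basis
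whose first vector is $Dv/|Dv|$. In such a frame we write
$\Delta^\perp v=\sum_{i\ge2}v_{ii}$ and $\xi=(\xi_1,\xi')$. With
$s=|Du|>0$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:frame}
 \frac{\phi(s)}s\Delta^\perp u+\phi'(s)u_{11}+f(u,s)=0 .
\end{equation}

The field $\ba$ is strictly monotone. Let $B$ be a ball, and let
$u,V\in C^1(\overline B)$ have gradients of length less than $s_\infty$.
If $-\Div\ba(Du)\ge-\Div\ba(DV)$ in $B$ and $u\ge V$ on $\partial B$, then
$u\ge V$ in $B$. This follows by testing with $(V-u-\eps)_+$, and we refer
to it as \emph{weak comparison}.

\subsection{The radial problem in a real dimension}
For a decreasing function $U(r)$, put $P=-U'$ and $Y=\phi(P)$. Given a
real number $N>1$ and a \emph{datum} $z=(\rho,a,b)$, consider
\begin{equation}\label{eq:ode}
 U'=-\phi^{-1}(Y),\qquad (r^{N-1}Y)'=r^{N-1}f(U,P),\qquad
 U(\rho)=a,\quad Y(\rho)=b .
\end{equation}
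We always require $a>0$ and one of two conditions: either $\rho>0$ and
$b>0$, or $\rho\ge0$, $b=0$, and $f(a,0)>0$. The solution is continued for
$r>\rho$ as long as $U>0$ and $Y>0$. The datum is \emph{crossing} if $U$
reaches zero at a finite radius at which $Y>0$. We write $\psi=P\circ
U^{-1}$. The function $U_a$ of Section~\ref{sec:intro} corresponds to
$N=n$ and $z=(0,a,0)$.

\begin{lemma}[Radial solutions]\label{lem:ode}
\leavevmode
\begin{itemize}
\item[(a)] Problem \eqref{eq:ode} has a unique solution, and
$\sup P<s_\infty$.
\item[(b)] Let $N_j\to N$ and $z_j\to z$, and let $f_j\to f$ locally
uniformly, where each $f_j$ satisfies \textup{(A2)}. If $z$ is crossing,
then so is $z_j$ for large $j$. Let $t_j\in[0,a_j]$ and $t_j\to t$. If $z$
is crossing or $t>\inf U$, then $U_j^{-1}(t_j)\to U^{-1}(t)$ and
$\psi_j(t_j)\to\psi(t)$.
\item[(c)] Suppose that $f(t,0)>0$ for $0<t\le a$ and that $z$ is not
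crossing. Then $U$ decreases to zero. If $N=n$ and $z=(0,a,0)$, then $U$
is a ground state.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The system is locally Lipschitz where $r>0$ and $Y>0$, so only the
start with $b=0$ needs an argument. Put $c=f(a,0)$ and write $Y=\ell Z$,
where $\ell(r)=r^{1-N}\int_\rho^r\sigma^{N-1}\dd\sigma$. The equation says
that $Z(r)$ is the mean of $f(U,\phi^{-1}(\ell Z))$ over $[\rho,r]$ with
weight $\sigma^{N-1}$, where $U=a-\int_\rho^r\phi^{-1}(\ell Z)$. For
$c/2\le Z\le2c$ and small $\ell$, assumption (A1) gives
\[
 \partial_Z\,\phi^{-1}(\ell Z)=\frac{\phi(P)}{Z\phi'(P)}\le CP .
\]
The right side is small near $r=\rho$. Thus the mean defines a contraction
of $C([\rho,\rho+\delta];[c/2,2c])$ for small $\delta$. Every solution has
$Z(\rho+)=c$, so it coincides with the fixed point.

Next, $(K(P))'=PY'\le C_aP(1+K(P))$. Hence $\log(1+K(P))+C_aU$ is
nonincreasing. Since $K(s)\to\infty$ as $s\to s_\infty$, this proves the
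bound for $P$.

(b) Extend the nonlinearities to $t<0$ by their values at $t=0$. If $b=0$,
then $c/2\le f_j\le2c$ near $(a,0)$ for large $j$. The formula
\[
 Y_j(r)=\Bigl(\frac{\rho_j}r\Bigr)^{N_j-1}b_j
 +r^{1-N_j}\int_{\rho_j}^r\sigma^{N_j-1}f_j(U_j,P_j)\dd\sigma
\]
shows that the solutions exist, with $Y_j>0$, on intervals
$(\rho_j,\rho_j+\delta]$ of fixed length. The first term tends to zero
uniformly, while the second term and $U_j$ are equi-Lipschitz. By
compactness and uniqueness, $(U_j,Y_j)(\rho_j+\cdot)$ converges uniformly
on $[0,\delta]$ to $(U,Y)(\rho+\cdot)$. Beyond this interval, and from the
start if $b>0$, ordinary continuous dependence applies as long as $Y>0$.
If $z$ is crossing, this takes us slightly past the zero of $U$. The
assertions follow because $U$ is strictly decreasing.

(c) At a first zero $r>\rho$ of $Y$ we have $f(U,0)=Y'\le0$. This is
possible only if $U(r)=0$ and $f(0,0)=0$, and in that case the extension
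by zero solves the equation. Otherwise the solution exists for all
$r>\rho$. Suppose that $U$ decreases to $t_\infty>0$. Then there is
$\delta>0$ such that, for large $r$, the inequality $Y\le\delta$ implies
$Y'\ge\delta$. Hence $Y\ge\delta$ eventually, which is incompatible with
$U>0$.
\end{proof}

\section{The two-point estimates}\label{sec:twopoint}

\subsection{Approximate contact pairs}

\begin{lemma}\label{lem:pair}
Let $v\in C^1(\R^n)$ be bounded, uniformly continuous, and of class $C^2$
on $\{Dv\ne0\}$. Let $\omega\in C^2([0,\ell])$ satisfy $\omega(0)=0$,
$\omega'>0$, and $\omega(\ell)>\osc v$. Suppose that
$\sup|Dv|>\omega'(0)$. Then there are points $x_j,y_j$ such that
\[
 |x_j-y_j|\to d\in(0,\ell),\qquad v(x_j)\to v_-,\qquad v(y_j)\to v_+,
 \qquad v_+-v_->\omega(d),
\]
and both $|Dv(x_j)|$ and $|Dv(y_j)|$ tend to $\omega'(d)$. In suitable
adapted frames at $x_j$ and $y_j$,
\begin{equation}\label{eq:pair}
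\begin{split}
 D^2v(y_j)(\eta,\eta)-D^2v(x_j)(\xi,\xi)
 \le{}&\omega''(d)(\eta_1-\xi_1)^2+\frac{\omega'(d)}d|\eta'-\xi'|^2\\
 &+o(1)(|\xi|^2+|\eta|^2)
\end{split}
\end{equation}
for all $\xi,\eta\in\R^n$, with $o(1)$ independent of $\xi$ and $\eta$.
\end{lemma}

\begin{proof}
The function $v(y)-v(x)-\omega(|x-y|)$ has a positive supremum $2\gamma$
on $\{|x-y|\le\ell\}$. For small $\eps$, the function
\[
 v(y)-v(x)-\omega(|x-y|)-\eps\sqrt{1+|x|^2}
\]
attains a maximum that is at least $\gamma$. At the maximum point, the
distance $d_\eps=|x-y|$ is bounded away from $0$ by uniform continuity,
and away from $\ell$ because $\omega(\ell)>\osc v$. With
$e=(y-x)/d_\eps$, the first derivative conditions are
\[
 Dv(y)=\omega'(d_\eps)e,\qquad Dv(x)=\omega'(d_\eps)e+O(\eps).
\]
Thus $v$ is $C^2$ near both points. In a fixed basis with first vector
$e$, the second derivative condition is \eqref{eq:pair} with $d_\eps$ in
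place of $d$ and error $\eps|\xi|^2$. This basis is adapted at $y$, and a
rotation within $O(\eps)$ of the identity makes it adapted at $x$.
Rotating $\xi$ changes the right side by $O(\eps)(|\xi|^2+|\eta|^2)$. The
lemma follows along a suitable sequence $\eps\to0$.
\end{proof}

\subsection{A first gradient bound}

\begin{lemma}\label{lem:lipschitz}
Every bounded entire solution of \eqref{eq:main} satisfies
$\sup|Du|<s_\infty$.
\end{lemma}

\begin{proof}
Let $M=\sup u$. Define $\omega$ by
\[
 1+K(\omega')=e^{2C_M(M+2-\omega)},\qquad\omega(0)=0,
\]
up to the point $\ell$ at which $\omega(\ell)=M+1$. Differentiation gives
$-\phi'(\omega')\omega''=2C_M(1+K(\omega'))$.

Suppose that $\sup|Du|>\omega'(0)$. Apply Lemma~\ref{lem:pair} to $u$, and
put $s=\omega'(d)$. Taking coordinate vectors or zero for $\xi$ and $\eta$
in \eqref{eq:pair}, we obtain
\begin{gather*}
 u_{11}(y_j)\le\omega''(d)+o(1),\qquad
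 u_{11}(x_j)\ge-\omega''(d)-o(1),\\
 \Delta^\perp u(y_j)-\Delta^\perp u(x_j)\le o(1).
\end{gather*}
Solve \eqref{eq:frame} for $\Delta^\perp u$ at both points and pass to the
limit. The result is
\[
 -2\phi'(s)\omega''(d)\le f(v_+,s)-f(v_-,s)\le2C_M(1+K(s)).
\]
The left side equals $4C_M(1+K(s))$, a contradiction.
\end{proof}

\subsection{Models of larger dimension}
The next proposition is the central estimate.

\begin{proposition}[Exclusion of contact]\label{prop:contact}
Let $u$ be an entire solution of \eqref{eq:main} with $u\le M$. Let $U$
solve the differential equations in \eqref{eq:ode}, with $N>n$, on a
compact interval $J\subset(0,\infty)$. Assume that $P>0$ on $J$ and
$U(J)=[0,M]$. Then
\[
 \sup_{\R^n}\frac{|Du|}{\psi(u)}\ne1 .
\]
\end{proposition}

\begin{proof}
Put $v=U^{-1}(u)$ and $w=|Dv|=|Du|/\psi(u)$, and suppose that $\sup w=1$.

\step{Step 1: the equation for $v$.}
Since $\ba(Du)=-\phi(P(v)w)Dv/w$, at points where $w>0$ we have
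\[
 \phi(Pw)\frac{\Delta^\perp v}w+\phi'(Pw)\bigl(P'w^2+Pv_{11}\bigr)
 =f(U,Pw),
\]
with $U,P,P'$ evaluated at $v$. Equivalently,
\begin{equation}\label{eq:v}
 \frac{\Delta^\perp v}w=\Theta(v,w)-\frac{P\phi'(Pw)}{\phi(Pw)}v_{11},
 \qquad
 \Theta(r,w)=\frac{f(U,Pw)-\phi'(Pw)P'w^2}{\phi(Pw)} .
\end{equation}
By \eqref{eq:ode}, $P\in C^2(J)$. Hence $\Theta$ is of class $C^1$ for
$r\in J$ and $w$ near $1$, and $\Theta(r,1)=(N-1)/r$. As $L\to1$, the
function
\[
 \mathcal R(r)=\frac{n-1}{\Theta(r,L)}
\]
therefore converges in $C^1(J)$ to $(n-1)r/(N-1)$. Because $N>n$, we may
fix $L<1$ such that
\begin{equation}\label{eq:R}
 \mathcal R>0,\qquad 0<\mathcal R'<1\qquad\text{on }J .
\end{equation}

\step{Step 2: the contact pair.}
Apply Lemma~\ref{lem:pair} to $v$ with $\omega(\tau)=L\tau$ and $\ell$
large. As $v$ is $1$-Lipschitz, $0<v_+-v_-\le d$. Write
$\mathcal R_\pm=\mathcal R(v_\pm)$. By \eqref{eq:R},
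\begin{equation}\label{eq:gap}
 0<\mathcal R_+-\mathcal R_-<d .
\end{equation}
Inequality \eqref{eq:pair} gives $v_{11}(y_j)\le o(1)$ and
$v_{11}(x_j)\ge-o(1)$. It follows from \eqref{eq:v} that
\[
 \Delta^\perp v(y_j)\ge\frac{(n-1)L}{\mathcal R_+}-o(1),\qquad
 \Delta^\perp v(x_j)\le\frac{(n-1)L}{\mathcal R_-}+o(1).
\]
Now take $\eta=\mathcal R_+e_i$ and $\xi=\mathcal R_-e_i$ in
\eqref{eq:pair}, and sum over $i\ge2$. In the limit,
\[
 (n-1)L(\mathcal R_+-\mathcal R_-)
 \le(n-1)\frac Ld(\mathcal R_+-\mathcal R_-)^2 .
\]
This contradicts \eqref{eq:gap}.
\end{proof}

\section{The radial comparison theorem}\label{sec:comparison}

\subsection{The profile near the top}

\begin{lemma}\label{lem:top}
Let $u\in C^1(\R^n)$ satisfy $u\ge0$, $|Du|<s_\infty$, and
$M=\sup u<\infty$. Let $U\in C^1([0,R])$ decrease strictly from $M$ to
$0$, with $|U'|<s_\infty$, and suppose that $U^{-1}\circ u$ is
$1$-Lipschitz. If $-\Div\ba(Du)\ge c>0$ on $\{u>M-\delta_0\}$ for some
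$\delta_0>0$, then
\[
 \limsup_{r\to0}\frac{\phi(-U'(r))}r\ge\frac cn .
\]
\end{lemma}

\begin{proof}
Otherwise there is $\delta<R/2$ such that $-U'(r)<\phi^{-1}(cr/n)$ on
$(0,\delta]$ and $U(2\delta)>M-\delta_0$. Choose $x_j$ with
$u(x_j)\to M$, so that $r_j=U^{-1}(u(x_j))\to0$. For large $j$, the
Lipschitz hypothesis gives $u\ge U(r_j+\delta)>M-\delta_0$ on
$\overline B_\delta(x_j)$. The function
\[
 V(x)=U(r_j+\delta)+\int_{|x-x_j|}^\delta\phi^{-1}(c\sigma/n)\dd\sigma
\]
solves $-\Div\ba(DV)=c$. Weak comparison yields $M\ge u(x_j)\ge V(x_j)$.
Letting $j\to\infty$, we find
\[
 M\ge U(\delta)+\int_0^\delta\phi^{-1}(c\sigma/n)\dd\sigma
 >U(\delta)-\int_0^\delta U'\dd\sigma=M,
\]
which is absurd.
\end{proof}

\subsection{Continuation along crossing solutions}

\begin{theorem}[Radial comparison]\label{thm:comparison}
Let $u$ be a bounded entire solution of \eqref{eq:main} with
$M=\sup u>0$. Let $z_\tau=(\rho_\tau,a_\tau,b_\tau)$, $0\le\tau\le1$, be a
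continuous path of data that are crossing for $N=n$. Assume that
$a_\tau\ge M$ for all $\tau$ and that
\begin{equation}\label{eq:start}
 \min_{[0,M]}\psi_{z_0}>\sup|Du| .
\end{equation}
Then $|Du|\le\psi_{z_1}(u)$, and $z_1\ne(0,M,0)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ode}(b) and compactness, there is $\eps>0$ with the
following property. For $n\le N\le n+\eps$ and $0\le\eta\le\eps$, all the
data $(\rho_\tau,a_\tau+\eta,b_\tau)$ are crossing in dimension $N$, and
\eqref{eq:start} still holds. Denote the corresponding slopes by
$\psi^{N,\eta}_\tau$.

Fix $N>n$ and $\eta>0$ in this range. The function
$\psi^{N,\eta}_\tau(t)$ is positive and continuous for
$(\tau,t)\in[0,1]\times[0,M]$. Hence
\[
 \Lambda(\tau)=\sup_{\R^n}\frac{|Du|}{\psi^{N,\eta}_\tau(u)}
\]
is continuous, and $\Lambda(0)<1$. By Proposition~\ref{prop:contact},
$\Lambda$ never equals $1$. Thus $\Lambda(1)<1$.

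Let $\eta\to0$, and let $U$ be the solution with datum $z_1$ in dimension
$N$. By Lemma~\ref{lem:ode}(b), $|Du|\le\psi_1^{N,0}(u)$, and
$U^{-1}\circ u$ is $1$-Lipschitz. Letting $N\to n$ proves the first
assertion.

Suppose that $z_1=(0,M,0)$, and keep $N>n$ fixed. Then $f(M,0)>0$, and
$\psi_1^{N,0}(t)\to0$ as $t\to M$. So for each $c\in(0,f(M,0))$ we have
$f(u,|Du|)\ge c$ wherever $u$ is close enough to $M$. Since
$Y(r)/r\to f(M,0)/N$ as $r\to0$, Lemma~\ref{lem:top} gives
$f(M,0)/N\ge f(M,0)/n$. This is a contradiction.
\end{proof}

\subsection{The criterion and the sharp bounds}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We may assume that $M=\sup u>0$. By Lemma~\ref{lem:lipschitz} and (S),
there is $a_1>\max\{M,a_*\}$ with $\min_{[0,M]}\psi_{a_1}>\sup|Du|$.

(i) If $M>a_*$, then the data $(0,a,0)$, with $a$ decreasing from $a_1$ to
$M$, are all crossing. This contradicts Theorem~\ref{thm:comparison}.

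(ii) If $a_*=0$, then (i) leaves only the zero solution. If $a_*>0$, then
$a_*$ is not crossing, because the set of crossing values is open. By
Lemma~\ref{lem:ode}(c), $U_{a_*}$ is a ground state, and a ground state is
a nonzero bounded entire solution.

(iii) For $a_*<a<a_1$, apply Theorem~\ref{thm:comparison} to the path from
$a_1$ to $a$. It gives $|Du|\le\psi_a(u)$. Let $a\downarrow a_*$ and use
Lemma~\ref{lem:ode}(b) at points where $u>0$. Where $u=0$, the gradient
vanishes. This proves the gradient bound.

Suppose that $u(x_0)=a_*$. The functions $U_a^{-1}\circ u$ are
$1$-Lipschitz for $a_*<a<a_1$, and $U_a^{-1}(a_*)\to0$ as
$a\downarrow a_*$. Consequently
\[
 \zeta(x):=u(x)-U_{a_*}(|x-x_0|)\ge0,\qquad\zeta(x_0)=0 .
\]
Under the hypothesis on $\phi'$, the matrix $D\ba$ is bounded and
uniformly positive on compact subsets of $\{|\xi|<s_\infty\}$. Thus
$\zeta$ solves a linear, locally uniformly elliptic equation in divergence
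form with locally bounded coefficients. The Harnack inequality
\cite[Theorem 8.20]{GT} gives $\zeta\equiv0$.
\end{proof}

\subsection{Exterior models}
For nonnegative $f$, condition (S) can be avoided by moving the inner
radius instead of the height.

\begin{proposition}\label{prop:exterior}
Assume \textup{(A1)} and \textup{(A2)}, and let $f\ge0$ and $f(t,0)>0$ for
$t>0$. Let $u$ be a bounded entire solution with $M=\sup u>0$. Then there
is $\rho\ge0$ such that the solution $U$ of \eqref{eq:ode} with $N=n$ and
datum $(\rho,M,0)$ is positive on $[\rho,\infty)$ and decreases to zero.
Its slope function satisfies $|Du|\le\psi(u)$, with $\psi(0)=0$.
\end{proposition}

\begin{proof}
Since $f\ge0$, the quantity $r^{n-1}Y$ is nondecreasing. Hence every
solution that is not crossing is positive for all $r\ge\rho$. Moreover,
$Y\ge2^{1-n}Y(r_1)$ on $[r_1,2r_1]$.

Choose $\delta>0$ so small that $\phi^{-1}(\delta)\le M/2$ and
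$f>2^{n-1}\delta$ on $[M/2,M]\times[0,\phi^{-1}(\delta)]$. Consider a
datum $(\rho,M,b)$ with $\rho\ge1$ that is not crossing. If $Y\le\delta$
on $[\rho,\rho+1]$, then $U\ge M/2$ there, and \eqref{eq:ode} gives
$Y(\rho+1)>\delta$. So $Y(r_1)\ge\delta$ for some $r_1\ge\rho$, and
therefore $\rho\,\phi^{-1}(2^{1-n}\delta)\le M$. It follows that there is
$\rho_1\ge1$ such that every datum $(\rho,M,b)$ with $\rho\ge\rho_1$ is
crossing. For large $b_1$, the solution with datum $(\rho_1,M,b_1)$
reaches zero before $2\rho_1$ and has $Y\ge2^{1-n}b_1$. By
Lemma~\ref{lem:lipschitz}, it satisfies \eqref{eq:start}.

Starting from this datum, decrease $b$ to $0$ and then decrease $\rho$ to
$0$. By Theorem~\ref{thm:comparison}, not all data on this path are
crossing. By openness, there is a first datum $(\rho,M,0)$ that is not
crossing. Theorem~\ref{thm:comparison} gives the gradient bound for all
earlier data. Parts (b) and (c) of Lemma~\ref{lem:ode} complete the proof.
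\end{proof}

\section{The Liouville theorem under Pohozaev's condition}
\label{sec:pohozaev}

\begin{proof}[Proof of Theorem~\ref{thm:pohozaev}]
Let $M=\sup u$, and let $U$ be given by Proposition~\ref{prop:exterior}.
Put $\Phi(s)=\int_0^s\phi$, so that $K(s)=s\phi(s)-\Phi(s)$. The
monotonicity of $\phi(s)/s^{m-1}$ implies $s\phi(s)\ge m\Phi(s)$. We use
the energy and the Pohozaev--Pucci--Serrin function \cite{PS},
\[
 E=K(P)+F(U),\qquad\Pi=r^nE-\frac{n-m}mr^{n-1}UY .
\]
Equation \eqref{eq:ode} gives $E'=-(n-1)YP/r$ and
\begin{equation}\label{eq:Pi}
 \Pi'=nr^{n-1}\Bigl[\frac{P\phi(P)}m-\Phi(P)
 +F(U)-\frac{Uf(U)}{m^*}\Bigr]\ge0,\qquad\Pi(\rho)=\rho^nF(M)\ge0 .
\end{equation}
We claim that $\Pi\equiv0$. Suppose instead that $\Pi\ge\Pi_0>0$ for large
$r$, and set $\kappa=(n-m)/(m-1)$. The constants below may depend on $U$.

\step{Step 1: an upper bound for $E$.}
For $\sigma\ge r$ we have
$\sigma^{n-1}\phi(P(\sigma))\ge r^{n-1}\phi(P(r))$. Together with the
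monotonicity of $\phi(s)/s^{m-1}$, this gives
$P(\sigma)\ge P(r)(r/\sigma)^{\kappa+1}$. Integrating over $(r,\infty)$,
we obtain $P\le\kappa U/r$. In particular $E\to0$, and $Y\le CP^{m-1}$ for
large $r$. Hence
\begin{equation}\label{eq:E-upper}
 E(r)=(n-1)\int_r^\infty\frac{YP}\sigma\dd\sigma
 \le C\Bigl(\frac{U(r)}r\Bigr)^m .
\end{equation}

\step{Step 2: a lower bound for $E$.}
The inequality $\Pi>0$ means that $Y/r<\frac m{n-m}E/U$. Therefore
\[
 \frac{E'}E\ge\frac{m(n-1)}{n-m}\,\frac{U'}U
 =\Bigl(m+\frac m\kappa\Bigr)\frac{U'}U ,
\]
and $E\ge cU^{m+m/\kappa}$ for large $r$. Comparison with
\eqref{eq:E-upper} gives $U\le Cr^{-\kappa}$. Using \eqref{eq:E-upper}
again, we get
\[
 \Pi\le r^nE\le Cr^{n-m(\kappa+1)}=Cr^{-\kappa}\longrightarrow0 .
\]
This contradiction proves the claim.

\step{Step 3: the equality case.}
By \eqref{eq:Pi}, $tf(t)=m^*F(t)$ on $(0,M]$, and $s\phi(s)=m\Phi(s)$ on
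$(0,\max P]$. These equations integrate to the stated powers. Finally,
$\sup|Du|\le\max P$ by Proposition~\ref{prop:exterior}.
\end{proof}

\section{Asymptotically homogeneous nonlinearities}\label{sec:power}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Put $\beta=(p+1-m)/m>0$. If $u$ solves the equation with right side $f$,
then $\lambda^{-1}u(x_0+\lambda^{-\beta}x)$ solves it with right side
$f_\lambda$. The limit $f_\infty$ is invariant under this rescaling, so
everything proved below for $f$ also holds for $f_\infty$. The convergence
of $f_\lambda$ gives $|f(t,s)|\le C(1+t^p+s^{mp/(p+1)})$, which implies
(A2).

\step{Step 1: steepness.}
We have $f_\infty(t,0)=t^pf_\infty(1,0)>0$ for $t>0$. By hypothesis and
Lemma~\ref{lem:ode}(c), every $a>0$ is crossing for $f_\infty$. Let
$\psi^\infty$ be the slope function for $f_\infty$ and $a=1$. The function
$a^{-1}U_a(a^{-\beta}r)$ solves \eqref{eq:ode} with nonlinearity $f_a$ and
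datum $(0,1,0)$. By Lemma~\ref{lem:ode}(b), every large $a$ is crossing
for $f$, and
\[
 a^{-1-\beta}\psi_a(t)\longrightarrow\psi^\infty(0)>0
\]
uniformly for bounded $t$. This is (S). For $f_\infty$ we have $a_*=0$. By
Theorem~\ref{thm:criterion}, the limiting equation has no nonzero bounded
entire solution.

\step{Step 2: boundedness.}
We use the doubling argument of \cite{PQS}. Suppose that
\[
 \mathcal M[u]=u^\beta+|Du|^{\beta/(1+\beta)}
\]
is unbounded for some entire solution $u$. Choose $y_j$ with
$\mathcal M[u](y_j)\ge2j$, and let $x_j$ maximize
$(1-|x-y_j|)\mathcal M[u](x)$ on $\overline B_1(y_j)$. Define $\lambda_j$
by $\lambda_j^\beta=\mathcal M[u](x_j)$, so that $\lambda_j\to\infty$.
The functions $u_j(x)=\lambda_j^{-1}u(x_j+\lambda_j^{-\beta}x)$ satisfy
$\mathcal M[u_j](0)=1$ and $\mathcal M[u_j]\le2$ on $B_j$. Their right
sides are uniformly bounded there. By the interior $C^{1,\gamma}$ estimate
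for the $m$-Laplacian \cite{DiBenedetto,Tolksdorf}, a subsequence
converges in $C^1_{\rm loc}$ to a nonzero bounded Lipschitz solution of
the limiting equation. By Schauder theory, the limit is $C^2$ where its
gradient does not vanish. This contradicts Step 1.

Thus $u$ and $Du$ are bounded. Taking $f=f_\infty$ and using Step 1 proves
the nonexistence statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(i) Apply Theorem~\ref{thm:power} with $m=2$ and
$f=f_\infty=t^p+\mu s^{2p/(p+1)}$. If a positive entire solution exists,
then so does a ground state. It is positive by uniqueness for the ordinary
differential equation.

(ii) Here $f=t^p-t$ and $f_\infty=t^p$. By Theorem~\ref{thm:pohozaev}, the
limiting equation has no ground state. Hence Theorem~\ref{thm:criterion}
applies to all entire solutions, and it remains to show that $U_{a_*}=Q$.

Clearly $a_*\ge1$. The energy $P^2/2+F(U)$ is nonincreasing, so it is
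positive along crossing solutions. Since $F<0$ on $(0,1]$, letting
$a\downarrow a_*$ shows that $a_*>1$ and that the energy of $U_{a_*}$ is
nonnegative. By openness, $a_*$ is not crossing. At a first zero of $P$ we
would have $f(U)\le0$ and $F(U)\ge0$. This forces $U=0$ there, contrary to
uniqueness. So $U_{a_*}$ decreases on $(0,\infty)$ to a limit $t_\infty$
with $F(t_\infty)\ge0$. If $t_\infty>0$, then $f(t_\infty)>0$, which is
excluded as in Lemma~\ref{lem:ode}(c). Thus $U_{a_*}$ is a ground state,
and it equals $Q$ by Kwong's uniqueness theorem \cite{Kwong}.
\end{proof}

\section{The Lorentzian curvature equations}\label{sec:lorentz}

In this section $\phi(s)=s/\sqrt{1-s^2}$, and $f$ is as in
Theorem~\ref{thm:lorentz}. A radial graph has the principal curvature $Y'$
once and the principal curvature $Y/r$ with multiplicity $n-1$. Its
Lorentz factor is $\sqrt{1+Y^2}$.

\subsection{The height bound and the mean curvature equation}
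The following lemma is a variant of the cap comparison in
\cite[Section 5]{SZ}. It does not require a gradient estimate.

\begin{lemma}\label{lem:height}
Let $u\ge0$ be an entire spacelike $C^2$ function such that $H\ge0$
everywhere and $H\ge c_0>0$ on $\{u\ge1\}$. Then $u\le C(n,c_0)$.
\end{lemma}

\begin{proof}
Suppose that $a=u(x_0)\ge2$, and put $r_1=a-1$. Then $u\ge1$ on
$B_{r_1}(x_0)$. Define $Y=c_0r/n$ for $r\le r_1$ and
$Y=(c_0r_1/n)(r_1/r)^{n-1}$ for $r\ge r_1$. Since $r_1\ge a/2$, we have
$Y\ge c_1r$ on $[0,2a]$, where $c_1=4^{-n}c_0/n$. The function
\[
 V(x)=\int_{|x-x_0|}^{2a}\phi^{-1}(Y)\dd r
\]
has mean curvature $c_0$ in $B_{r_1}(x_0)$ and $0$ outside this ball. It
vanishes on $\partial B_{2a}(x_0)$. Weak comparison gives
\[
 a\ge V(x_0)\ge2a-\int_0^\infty\bigl(1-\phi^{-1}(c_1r)\bigr)\dd r .
\]
The integral is finite, because $1-\phi^{-1}(Y)\le\min\{1,Y^{-2}\}$.
\end{proof}

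The lemma applies in both cases of Theorem~\ref{thm:lorentz}, since
$H^2\ge2\sigma_2$ in case (b). Hence all entire solutions of
\eqref{eq:lorentz} are bounded.

\begin{proof}[Proof of Theorem~\ref{thm:lorentz} in case \textup{(a)}]
Let $c_0=\inf_{t\ge1}f>0$ and $a\ge2$. As long as $U_a\ge1$, we have
$Y\ge c_0r/n$. So the height $1$ is reached, at a radius $r_1\ge a-1$.
Since $r^{n-1}Y$ is nondecreasing, $Y\ge cr_1$ on $[r_1,2r_1]$. For large
$a$, the solution therefore reaches zero before $2r_1$. A height $t\le M$
is attained only at a radius $r\ge a-M$. Thus $Y\ge c(a-M)$ at all such
heights when $M\ge1$, which proves (S). Now apply
Theorem~\ref{thm:criterion} with $U_*=U_{a_*}$. This ground state is
positive because $r^{n-1}Y$ is increasing.
\end{proof}

\subsection{An algebraic inequality for the scalar curvature}
From now on we are in case (b). Put $q=n-1\ge4$. For a real number
$\lambda$ and a symmetric $q\times q$ matrix $B$, write $s_j=\sigma_j(B)$
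and
\[
 \gamma=s_2+\lambda s_1,\qquad
 \mathcal N(\lambda,B)=(s_1-4\lambda)\gamma+3\lambda^2s_1-3s_3 .
\]
The next lemma replaces the summation over tangential directions in
Proposition~\ref{prop:contact}.

\begin{lemma}\label{lem:algebra}
Suppose that $s_1>0$ and $\gamma>0$. Let $\mu$ be the positive root of
$\binom q2\mu^2+q\lambda\mu=\gamma$. Then $s_1\ge q\mu$ and
\begin{equation}\label{eq:algebra}
 \frac{\mathcal N(\lambda,B)}{s_1}\ge\frac{\mathcal N(\lambda,\mu\Id)}{q\mu}
 =\bigl((q-1)\mu+\lambda\bigr)(\mu-\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Put $x=s_1/q$. Since $s_2\le\binom q2x^2$, we have
$\gamma\le\binom q2x^2+q\lambda x$, and hence $x\ge\mu$. The equality in
\eqref{eq:algebra} is a direct computation. Because
\[
 \frac{\mathcal N}{s_1}=\gamma+3\lambda^2-\mathcal S,\qquad
 \mathcal S=\frac{4\lambda\gamma+3s_3}{s_1},
\]
we must show that $\mathcal S$ does not exceed its value $\mathcal S_0$ at
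$B=\mu\Id$.

\step{Case 1: $\lambda\ge0$.}
Let $X=\gamma/s_1$ and $c=2(q-2)/(q-1)<2$. Newton's inequality
$3s_1s_3\le cs_2^2$ gives $\mathcal S\le4\lambda X+c(X-\lambda)^2$, with
equality at $B=\mu\Id$. The right side is increasing for $X\ge0$, and
$X\le\gamma/(q\mu)$. This proves the claim.

\step{Case 2: $\lambda<0$.}
By homogeneity, let $\mu=1$. Put $\ell=-2\lambda/(q-1)$. Then
$\gamma=\binom q2(1-\ell)$ and $0<\ell<1$. Define $\tau\ge0$ by
$|B-x\Id|^2=q(q-1)\tau^2$, so that $s_2=\binom q2(x^2-\tau^2)$. The
definition of $\gamma$ becomes
\begin{equation}\label{eq:constraint}
 x^2-\tau^2=1-\ell+\ell x .
\end{equation}
Okumura's inequality \cite{Okumura} states that
$\tr S^3\le\frac{q-2}{\sqrt{q(q-1)}}|S|^3$ for trace-free symmetric $S$.
Applied to $S=B-x\Id$, it gives
\[
 s_3\le\binom q3(x^3-3x\tau^2+2\tau^3)=\binom q3w^2(3x-2w),
 \qquad w=x-\tau .
\]
Therefore
\[
 \mathcal S_0-\mathcal S\ge\frac{(q-1)(q-2)}2
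 \Bigl(1-3w^2+\frac{2w^3}x\Bigr)
 -(q-1)^2\ell(1-\ell)\Bigl(1-\frac1x\Bigr).
\]
With $\Delta_0=1-\ell+w^2>0$, equation \eqref{eq:constraint} reads
$x(2w-\ell)=\Delta_0$. In particular $w>\ell/2$, and
\[
 1-\frac1x=\frac{(1-w)^2}{\Delta_0},\qquad
 1-3w^2+\frac{2w^3}x
 =\frac{(1-w)^2}{\Delta_0}\bigl((1-\ell)(1+2w)+w^2\bigr).
\]
Since $q\ge4$, we have $2(q-1)\le3(q-2)$. It therefore suffices to note
that
\[
 (1-\ell)(1+2w)+w^2-3\ell(1-\ell)
 \ge1-3\ell+\frac94\ell^2=\Bigl(1-\frac32\ell\Bigr)^2\ge0 .\qedhere
\]
\end{proof}

\subsection{Uniform spacelikeness}
Let $u$ be an entire solution of \eqref{eq:lorentz} with $k=2$, and put
$M=\sup u<\infty$. By local elliptic regularity \cite[Lemma 17.16]{GT},
$u\in C^3$. We identify $h$ with its matrix in a $g$-orthonormal frame.
Recall that $\Gamma_2$ is preserved by adding a positive semidefinite
matrix, and that such an addition does not decrease $\sigma_2$.

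\begin{lemma}\label{lem:W}
The Lorentz factor $W$ is bounded.
\end{lemma}

\begin{proof}
Choose $\Lambda>0$ with $3\Lambda^2>f(M)$. Let $\ell=2M+1$, and define
$\omega$ by $\omega(0)=0$ and $\phi(\omega'(\tau))=1+\Lambda(\ell-\tau)$.
Then $\omega(\ell)>M$ and $\phi'(\omega')\omega''=-\Lambda$. Suppose that
$\sup|Du|>\omega'(0)$, and apply Lemma~\ref{lem:pair} to $u$.

In an adapted frame, $h=-G\,D^2u\,G$ with
$G=\diag(W^{3/2},W^{1/2},\dots,W^{1/2})$. The values of $W^3$ at $x_j$ and
$y_j$ both tend to $\phi'(\omega'(d))$. Let $I_-=\diag(-1,1,\dots,1)$ and
$S=I_-h(x_j)I_-\in\Gamma_2$. In \eqref{eq:pair}, first take $\eta=0$ and
$\xi=G(x_j)e_1$. Then take $\eta=G(y_j)\zeta$ and $\xi=G(x_j)I_-\zeta$ for
arbitrary $\zeta$. We obtain, with $\eps_j\to0$,
\[
 S_{11}\le-\Lambda+\eps_j,\qquad
 h(y_j)\succeq S':=S+4\Lambda e_1\otimes e_1-\eps_j\Id .
\]
Put $s=\tr S-S_{11}$. For large $j$, we have $s\ge\Lambda-\eps_j$ and
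$0<\tr S\le s$. Hence $\tr S'>0$ and
\[
 \sigma_2(S')\ge\sigma_2(S)+4\Lambda s-(n-1)\eps_j(s+4\Lambda)
 \ge3\Lambda^2 .
\]
Thus $S'\in\Gamma_2$ and $f(u(y_j))\ge3\Lambda^2>f(M)$, a contradiction.
\end{proof}

\subsection{The scalar curvature models}
For $0<\theta\le1$ and $a>0$, consider
\begin{equation}\label{eq:model2}
 \binom q2\mu^2+q\lambda\mu=f(U),\qquad
 \lambda=Y',\quad\mu=\frac Y{\theta r},\quad U'=-\phi^{-1}(Y),
\end{equation}
with $U(0)=a$ and $Y(0)=0$. When $\theta=1$, this is the radial form of
\eqref{eq:lorentz}. Taking $\theta<1$ plays the role of increasing the
dimension. With $\kappa=(q-1)/\theta$ and $Y=rZ$, the problem is
equivalent to
\begin{equation}\label{eq:Z}
 Z(r)^2=\frac{2\theta}q\int_0^1\sigma^{\kappa+1}f(U(r\sigma))\dd\sigma,
 \qquad U(r)=a-\int_0^r\phi^{-1}(\sigma Z(\sigma))\dd\sigma .
\end{equation}
For small $r$ this is a contraction in $U$ that depends continuously on
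$(a,\theta)$. As long as $U>0$, the function $r^\kappa Y^2$ increases and
$Y\le Cr$. Hence the solution $U_{a,\theta}$ either is crossing or is
positive for all $r$. In the second case it decreases to zero, since
otherwise $Y\ge cr$. If moreover $\theta=1$, it is an entire solution of
\eqref{eq:lorentz}, because $\sigma_2>0$ implies $\lambda+q\mu>0$. The
continuity statements of Lemma~\ref{lem:ode}(b) hold with respect to
$(a,\theta)$, by ordinary continuous dependence away from $r=0$.

For $\theta=1$, we have $Y\ge cr$ as long as $U\ge1$, with $c$ independent
of $a$. The argument of case (a), with $r^\kappa Y^2$ in place of
$r^{n-1}Y$, proves (S). Define $a_*$ as before, using $\theta=1$. Let
$\chi_{a,\theta}(t)$ be the value of $\sqrt{1+Y^2}$ at height $t$.

\begin{proposition}[Exclusion of contact for $k=2$]\label{prop:contact2}
Let $\theta<1$ and $a>M$, and suppose that $U_{a,\theta}$ is crossing.
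Then $\sup_{\R^n}\bigl(W-\chi_{a,\theta}(u)\bigr)\ne0$.
\end{proposition}

\begin{proof}
Write $\chi=\chi_{a,\theta}$, which is $C^2$ on $[0,M]$. At corresponding
values of $t$ and $r$, we have $\chi'=-\lambda$ and
$\chi''=\lambda'\chi/Y$, where $\lambda'=\mathrm d\lambda/\mathrm dr$.

Let $\nabla$ be the connection of $g$, and put $v=\nabla u$,
$T=H\Id-h\succ0$, and $\mathcal L=T^{ij}\nabla_i\nabla_j$. The height and
angle identities \cite[Section 2.3]{SZ} are
\[
 |v|^2=W^2-1,\qquad\nabla^2u=-Wh,\qquad\nabla W=-hv .
\]
Together with the Codazzi equation and $\tr(Th)=2f(u)$, they give
$\mathcal Lu=-2Wf$ and $\mathcal LW=W\tr(Th^2)-f'|v|^2$. For
$\Psi=W-\chi(u)$, it follows that
\begin{equation}\label{eq:LPsi}
 \nabla\Psi=\lambda v-hv,\qquad
 \mathcal L\Psi=W\bigl(\tr(Th^2)-2\lambda f\bigr)-f'|v|^2-\chi''T(v,v).
\end{equation}

\step{Step 1: an almost maximizing sequence.}
Suppose that $\sup\Psi=0$. Since $\Psi$ is a $C^2$ function on $\R^n$ that
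is bounded above, there are points $x_j$ at which
\[
 \Psi\to0,\qquad D\Psi\to0,\qquad D^2\Psi\preceq o(1)\Id .
\]
The metrics $g$ and $\delta$ are uniformly equivalent, and the Christoffel
symbols are $\Gamma^l_{ij}=Wu_lh_{ij}$. Because $\tr(Th)$ is bounded, we
obtain $\mathcal L\Psi\le o(1)(1+\tr T)$ at $x_j$. Passing to a
subsequence, let $u(x_j)\to t\in[0,M]$. From now on, $Y,\lambda,\mu,\chi$
denote the values of the model at height $t$. Then $W\to\chi$ and
$|v|\to Y>0$.

In an orthonormal frame with $e_1=v/|v|$, write
\[
 h=\begin{pmatrix}h_{11}&b^{\mathsf T}\\b&B\end{pmatrix},\qquad
 s_i=\sigma_i(B).
\]
By \eqref{eq:LPsi}, $h_{11}\to\lambda$ and $b\to0$. Also
$T(e_1,e_1)=s_1>0$ and $\tr T=q(s_1+h_{11})$.

\step{Step 2: reduction to the model.}
Expansion of the principal minors gives
\[
 \gamma:=s_2+h_{11}s_1=f+|b|^2,\qquad
 \sigma_3(h)=s_3+h_{11}s_2-b^{\mathsf T}(s_1\Id-B)b .
\]
Furthermore, $\tr(Th^2)=Hf-3\sigma_3(h)$ and $|B|\le|h|\le H=s_1+h_{11}$.
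Hence
\[
 \tr(Th^2)+2\chi'(u)f=\mathcal N(h_{11},B)+o(1)(1+s_1).
\]
Let $\mu_j$ be the positive root in Lemma~\ref{lem:algebra} for the pair
$(h_{11},B)$. By \eqref{eq:model2} and $f(t)\ge0$, the number $\mu>0$ is
the larger root of the limiting quadratic equation. Thus $\mu_j\to\mu$,
and $s_1\ge q\mu_j$ is bounded away from zero.

Put $T_0=(q-1)\mu+\lambda$, which is positive by \eqref{eq:model2}. Divide
$\mathcal L\Psi$ by $s_1$, and use Lemma~\ref{lem:algebra} and $f'\ge0$.
In the limit,
\begin{equation}\label{eq:limit2}
 0\ge\chi T_0(\mu-\lambda)-\frac{f'(t)Y^2}{q\mu}-\lambda'\chi Y .
\end{equation}
Differentiating \eqref{eq:model2} with respect to $r$ gives
\[
 qT_0\mu'+q\mu\lambda'=-\frac{f'(t)Y}\chi,\qquad
 \frac{Y\mu'}\mu=\lambda-\theta\mu .
\]
The right side of \eqref{eq:limit2} therefore equals
$(1-\theta)\chi T_0\mu$, which is positive. This is a contradiction.
\end{proof}

\subsection{Completion of the Lorentzian theorem}

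\begin{proof}[Proof of Theorem~\ref{thm:lorentz} in case \textup{(b)}]
Let $u$ be an entire solution with $M=\sup u$. By (S) and
Lemma~\ref{lem:W}, there is $a_1>\max\{M,a_*\}$ such that
$\chi_{a_1,1}>\sup W$ on $[0,M]$. Let $a_0\in[M,a_1)$ satisfy $a_0>a_*$.
For $\theta<1$ close to $1$, all $U_{a,\theta}$ with $a_0\le a\le a_1$ are
crossing, and $\chi_{a_1,\theta}>\sup W$ on $[0,M]$.

The function $a\mapsto\sup(W-\chi_{a,\theta}(u))$ is continuous on
$(a_0,a_1]$ and negative at $a_1$. By Proposition~\ref{prop:contact2}, it
never vanishes. Letting $a\downarrow a_0$, we conclude that
\begin{equation}\label{eq:conclusion2}
 W\le\chi_{a_0,\theta}(u),\qquad
 U_{a_0,\theta}^{-1}\circ u\ \text{ is $1$-Lipschitz}.
\end{equation}

Suppose that $M>a_*$, and take $a_0=M$. Maclaurin's inequality gives
$H\ge n\bigl(f(u)/\binom n2\bigr)^{1/2}$. Lemma~\ref{lem:top} then yields
$Z(0)^2\ge f(M)/\binom n2$. On the other hand, by \eqref{eq:Z},
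\[
 Z(0)^2=\frac{2\theta^2f(M)}{q(q-1+2\theta)}<\frac{2f(M)}{q(q+1)}
 =\frac{f(M)}{\binom n2}.
\]
This contradiction shows that $0<M\le a_*$. By openness, $U_*=U_{a_*,1}$
is not crossing, so it is a radial entire solution that decreases to zero.
Let $\theta\uparrow1$ and then $a_0\downarrow a_*$ in
\eqref{eq:conclusion2}. This proves \eqref{eq:lorentz-bounds}.

If $u(x_0)=a_*$, the same limit gives $u(x)\ge U_*(|x-x_0|)$. At a contact
point the two gradients agree, and both Hessians lie in the same convex
admissible set. Near such a point, the difference therefore solves a
linear uniformly elliptic equation with bounded coefficients. By the
strong maximum principle, the contact set is open. It is also closed and
nonempty, so it is all of $\R^n$.
\end{proof}

\begin{remark}\label{rem:k3}
For $k\ge3$, the same calculation leads to the quotient
$(\tr(T_{k-1}h^2)-k\lambda\sigma_k)/\sigma_{k-1}(B)$, where $T_{k-1}$ is
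the Newton tensor and $h=\diag(\lambda,B)$. For fixed $\lambda$ and
$\sigma_k$, this quotient need not be smallest when $B$ is a multiple of
the identity. For example, take $k=3$, $\lambda=0$, and
$B=\diag(R,R,R^{-2},0,\dots,0)$. The quotient tends to zero as
$R\to\infty$, whereas its value at the corresponding multiple of the
identity is positive. We do not know whether the radial criterion holds
for \eqref{eq:lorentz} with $k\ge3$ and every nondecreasing $f$.
\end{remark}

\end{document}
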